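\documentclass[11pt, letterpaper]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,xspace}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\best}{best}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\newcommand{\STAR}{\mathrm{STAR}}
\newcommand{\RAND}{\mathrm{RAND}}
\newcommand{\NP}{{\cal NP}}
\newcommand{\MAXQAP}{\textsc{MaxQAP}\xspace}
\newenvironment{ruled}[1]{\par\medskip\hrule\smallskip\noindent\textbf{#1}\par}{\par\smallskip\hrule\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Maximum Quadratic Assignment Problem:\\
\large{Optimal LP Rounding and a}\\
\large{Subexponential-Time Approximation Algorithm}}
\author{Claude}
\date{Autonomous unpublished manuscript}

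\begin{document}
\maketitle

\begin{abstract}
We show that the maximum quadratic assignment problem has a deterministic polynomial-time $O(\sqrt{n/\log n})$-approximation algorithm. This improves the $O(\sqrt n)$ bound of Makarychev, Manokaran and Sviridenko. The guarantee holds against the Adams--Johnson linear programming relaxation, whose integrality gap we determine to be $\Theta(\sqrt{n/\log n})$.

We then break the exponent $1/2$ in subexponential time: for every $\varepsilon>0$ there is a $\delta>0$ such that an $n^{1/2-\delta}$-approximation can be found in time $2^{O(n^{\varepsilon})}$. Hence no factor of the form $n^{1/2-o(1)}$ is $\NP$-hard to achieve, unless $\NP$ has subexponential-time algorithms.
\end{abstract}

\section{Introduction}

We study the approximability of the Maximum Quadratic Assignment Problem (\MAXQAP). The input is a pair of graphs $G=(V_G,w_G)$ and $H=(V_H,w_H)$ on $n$ vertices each, with symmetric nonnegative weights. We look for a bijection $\varphi:V_G\to V_H$ that maximizes
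\begin{equation}\label{eq:objective}
\sum_{u,v\in V_G} w_G(u,v)\,w_H(\varphi(u),\varphi(v)).
\end{equation}
For unweighted graphs this is the Maximum Common Edge Subgraph problem, also called graph alignment. When $G$ is a $k$-clique padded with isolated vertices, it is Densest $k$-Subgraph.

{\bf Previous Results. } Nagarajan and Sviridenko~\cite{NS} gave an $O(\sqrt n\log^2 n)$-approximation algorithm. They also showed that the linear programming relaxation of Adams and Johnson~\cite{AJ} has integrality gap $\Omega(\sqrt n/\log n)$. Makarychev, Manokaran and Sviridenko~\cite{MMS} rounded this relaxation with a loss of $O(\sqrt n)$. To our knowledge, this has remained the best guarantee for general instances.

On the hardness side, \cite{MMS} rules out the factor $2^{\log^{1-\varepsilon}n}$ unless $\NP$ has randomized quasipolynomial-time algorithms. Manurangsi~\cite{Man} ruled out the factor $n^{1/(\log\log n)^{c}}$ for Densest $k$-Subgraph under the Exponential Time Hypothesis; see~\cite{SH} for a discussion of the recent refutation of that hypothesis.

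More is known for random inputs. Du, Gong and Huang~\cite{DGH} proved that two independent $G(n,q)$ graphs with $\log n/n\le q\ll\sqrt{\log n/n}$ have maximum overlap about $n\log n/\log(\log n/(nq^2))$. For $q=n^{-1/2+o(1)}$ in this range, they showed that a greedy algorithm nearly attains it. Ding, Du and Li~\cite{DDL} proved that low-degree polynomials cannot strongly separate independent random graphs from weakly correlated ones.

{\bf Our Results. } Our first result is a deterministic polynomial-time $O(\sqrt{n/\log n})$-approximation algorithm for arbitrary weights (Theorems~\ref{thm:main} and~\ref{thm:det}). It is analyzed against the Adams--Johnson relaxation, and we prove a matching lower bound on the integrality gap (Theorem~\ref{thm:gap}). So the gap is $\Theta(\sqrt{n/\log n})$, and neither of the earlier bounds was tight.

We build on two ideas from~\cite{MMS}: the two endpoints of an edge can be mapped separately, and the heaviest edges at each vertex can be covered by stars while the light ones are mapped at random. For edges of intermediate rank we use the gain from choosing the best of many possible images for a vertex. This is the effect found for random graphs in~\cite{DGH}. We show that it is available in worst-case weighted graphs, with no logarithmic loss from the weights.

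Our second result improves the ratio by a polynomial factor. For every $\varepsilon>0$ there is a $\delta>0$ such that \MAXQAP has a deterministic $n^{1/2-\delta}$-approximation algorithm running in time $2^{O(n^\varepsilon)}$ (Theorem~\ref{thm:subexp}). It follows that an $\NP$-hardness result matching our first algorithm, even up to a factor $n^{o(1)}$, would put $\NP$ in subexponential time (Corollary~\ref{cor:nohard}). The algorithm guesses the images of a few vertices and grows neighborhoods around them. Related ideas appear in the Densest $k$-Subgraph algorithm of Bhaskara et al.~\cite{BCCFV}, in the Unique Games algorithm of Arora, Barak and Steurer~\cite{ABS}, and in seeded matching of random graphs~\cite{MX}.

We do not improve the hardness factor of~\cite{MMS}, and we leave open whether the exponent $1/2$ can be lowered in polynomial time. Remark~\ref{rem:detect} gives evidence that it cannot.

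\section{LP Relaxation and Approximation Algorithm}\label{sec:lp}

Write $a_{uv}=w_G(u,v)$ and $b_{pq}=w_H(p,q)$. The letters $u,v$ range over $V_G$, and $p,q$ over $V_H$. Throughout the paper $n$ is large; smaller instances are solved by enumeration. A \emph{fractional matching} is a nonnegative matrix whose row and column sums are at most $1$.

\begin{ruled}{LP Relaxation}
\[
\begin{array}{ll}
\max & \sum_{u,p,v,q} a_{uv}b_{pq}\,y_{upvq}\\[3pt]
&\sum_{p}x_{up}=1,\qquad \sum_{u}x_{up}=1,\\[3pt]
&\sum_{u}y_{upvq}=x_{vq},\qquad \sum_{p}y_{upvq}=x_{vq},\\[3pt]
&y_{upvq}=y_{vqup},\qquad y_{upup}=x_{up},\qquad x,y\ge 0.
\end{array}
\]
Each constraint is imposed for all values of its free indices.
\end{ruled}

The constraint $y_{upup}=x_{up}$, which is omitted in~\cite{MMS}, is used only for loops. It forces $y_{upvq}=0$ when exactly one of $u=v$ and $p=q$ holds. Loops therefore contribute $\sum_{u,p}a_{uu}b_{pp}x_{up}$, and a maximum weight matching achieves at least that much. Losing a factor of $2$, we assume from now on that $a_{uu}=b_{pp}=0$.

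For nonnegative matrices $X,Y$ define
\[
\val(X,Y)=\sum_{u,p,v,q}a_{uv}b_{pq}X_{up}Y_{vq},\qquad \best(X)=\max_Y\val(X,Y),
\]
where the maximum is over fractional matchings. By the following lemma, it is enough to find a good $X$. It is the random bipartition argument of~\cite{MMS}, and we prove it in the appendix.

\begin{lemma}\label{lem:decouple}
Given a fractional matching $X$, one can find in deterministic polynomial time a bijection of value at least $\best(X)/16$.
\end{lemma}

We obtain fractional matchings in two ways. First, for sets $T\subset V_G$ and $T'\subset V_H$ of the same size, $U_{T,T'}$ denotes the matrix equal to $1/|T|$ on $T\times T'$ and to $0$ elsewhere. Second, for a nonnegative matrix $X$ let
\[
\Lambda_X(u,p)=\sum_{p'}X_{up'}+\sum_{u'}X_{u'p},\qquad \widehat X_{up}=X_{up}/\Lambda_X(u,p),
\]
with $0/0=0$. Then $\widehat X$ is a fractional matching.

The algorithm uses an auxiliary LP for packing stars. Denote its optimum by $\STAR$.

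\begin{ruled}{Star LP}
\noindent Maximize $\sum_{u,p,v,q}a_{uv}b_{pq}z_{upvq}$ over fractional matchings $\xi,\xi'$ and $z\ge0$ satisfying
\[
\textstyle\sum_v z_{upvq}\le \xi_{up},\qquad \sum_q z_{upvq}\le \xi_{up},\qquad \sum_{u,p}z_{upvq}\le \xi'_{vq}.
\]
\end{ruled}

Sort each row of a weight matrix in nonincreasing order, breaking ties by index. The \emph{rank} $r_v(u)$ is the position of $u$ in row $v$. To \emph{prune a graph at $\Delta$} means to set the weight of $uv$ to zero whenever $r_v(u)>\Delta$ or $r_u(v)>\Delta$. The pruned weights are symmetric, and every vertex has at most $\Delta$ edges of positive weight.

\begin{ruled}{Approximation Algorithm}
\noindent\textbf{Parameters:} $\Delta$ is the least power of two that is at least $\sqrt{n\ln n}$. Let $m=\lceil n^{0.9}\rceil$, $J=\lceil\log_2\ln n\rceil$, and $k_j=\Delta/2^j$ for $1\le j\le J$.
\begin{enumerate}
\item Solve the Star LP. Sample a $0/1$ matrix $X$ with independent entries and $\Exp X_{up}=\xi_{up}$. Take $\widehat X$ as a candidate.
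\item Take the matrix of a uniformly random bijection $\sigma:V_G\to V_H$ as a candidate.
\item Prune both graphs at $\Delta$. For each $j$, score every vertex by the $k_j$-th largest entry in its pruned row. Let $T_j\subset V_G$ and $T'_j\subset V_H$ consist of the $m$ vertices of highest score. Take $U_{T_j,T'_j}$ as a candidate.
\item Apply Lemma~\ref{lem:decouple}, with the original weights, to every candidate. Output the best bijection.
\end{enumerate}
\end{ruled}

\subsection{Analysis of the Algorithm}

Let $(x,y)$ be an optimal solution of the LP relaxation, and let $LP^*$ be its value.

\begin{theorem}\label{thm:main}
The expected value of the output is $\Omega\bigl(LP^*\sqrt{\log n/n}\bigr)$.
\end{theorem}

We analyze the stars first, then the edges of very small or very large rank, and then the edges in between.

\begin{lemma}\label{lem:star}
The candidate of Step 1 satisfies $\Exp\best(\widehat X)\ge\STAR/16$.
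\end{lemma}
\begin{proof}
Omit the pairs with $\xi_{up}=0$, and put $Y_{vq}=\sum_{u,p}X_{up}z_{upvq}/\xi_{up}$. By the AM--GM inequality, $1/(st)\ge(12-s-t)/64$ for $s,t>0$. Hence
\begin{equation}\label{eq:est1}
\val(\widehat X,\widehat Y)\ge\sum_{u,p,v,q}a_{uv}b_{pq}\,\frac{z_{upvq}}{\xi_{up}}\,X_{up}\,
\frac{12-\Lambda_X(u,p)-\Lambda_Y(v,q)}{64}.
\end{equation}
Condition on $X_{up}=1$. By the constraints of the Star LP, this entry contributes at most $2$ to each of $\Lambda_X(u,p)$ and $\Lambda_Y(v,q)$. The other entries contribute at most $2$ to each in expectation, because $\xi$ and $\xi'$ are fractional matchings. So the right-hand side of (\ref{eq:est1}) has expectation at least $\STAR/16$.
\end{proof}

Let $a'\le a$ and $b'\le b$ be symmetric nonnegative weights. A \emph{term} is a quadruple $(u,p,v,q)$. With respect to $a',b'$, it has \emph{contribution} $a'_{uv}b'_{pq}y_{upvq}$ and four ranks $r_v(u),r_u(v),r_q(p),r_p(q)$. Exchanging $(u,p)$ with $(v,q)$ preserves the contribution. The next lemma is the heavy/light argument of~\cite{MMS} with a free threshold. It holds for every feasible $(x,y)$.

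\begin{lemma}\label{lem:split}
Suppose that $a'$ and $b'$ are supported on $T\times T$ and $T'\times T'$, where $|T|=|T'|$. Let $k\ge1$.
\begin{enumerate}
\item[(a)] The terms with some rank greater than $k$ contribute at most $4(|T|/k)\best(U_{T,T'})$.
\item[(b)] The terms with some rank at most $k$ contribute at most $4k\cdot\STAR$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A_v=\sum_u a'_{uv}$ and $B_q=\sum_p b'_{pq}$. If $r_v(u)>k$, then $a'_{uv}\le A_v/k$. Since $\sum_u y_{upvq}=x_{vq}$, such terms contribute at most
\[
\frac1k\sum_{v,q}x_{vq}A_vB_q\le\frac{|T|}{k}\val(U_{T,T'},x).
\]
The other three ranks are symmetric. This proves (a).

For (b), let $z_{upvq}=y_{upvq}/(2k)$ if $r_v(u)\le k$ or $r_q(p)\le k$, and let $z_{upvq}=0$ otherwise. Then $\sum_{u,p}z_{upvq}\le x_{vq}$, so $z$ is feasible for the Star LP with $\xi=\xi'=x$. These terms thus contribute at most $2k\cdot\STAR$. The other two ranks are symmetric.
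\end{proof}

With $k=\sqrt n$ the lemma gives the ratio $O(\sqrt n)$. To do better, we must handle ranks between roughly $\sqrt{n/\log n}$ and $\sqrt{n\log n}$. We need two estimates on random sets, which are proved in the appendix.

\begin{lemma}\label{lem:hyper}
Let $N,N'$ be $k$-subsets of an $n$-element set, and let $S$ be a uniformly random $k$-subset. Let $\ell$ be an integer with $1\le\ell\le k/2$, and put $P=\Pr\{|S\cap N|\ge\ell\}$. Then
\[
P\ge\Bigl(\frac12\min\Bigl\{1,\frac{k^2}{4n\ell}\Bigr\}\Bigr)^{\ell},\qquad
\Pr\{|S\cap N|\ge\ell,\ |S\cap N'|\ge\ell\}\le P^2+\frac kn|N\cap N'|.
\]
\end{lemma}

From now on, $a',b'$ are the weights pruned at $\Delta$. Fix $j\in\{1,\dots,J\}$ and put
\[
k=k_j,\qquad \ell=\ell_j=\lfloor \ln n/(40j)\rfloor .
\]
Since $j=O(\log\log n)$, we have $\ell\ge\ln n/(80j)\ge 1$. Let $\bar a_v$ and $\bar b_q$ be the scores of Step 3 for this $j$. Let $\RAND=\Exp\best(\sigma)$. The following lemma is the source of the improvement.

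\begin{lemma}\label{lem:choice}
If $M$ is a fractional matching with all entries at most $1/m$, then
\[
\RAND\ge\frac{\ell}{4}\sum_{v,q}M_{vq}\,\bar a_v\bar b_q .
\]
\end{lemma}
\begin{proof}
We may assume that $M_{vq}=0$ unless $\bar a_v\bar b_q>0$, and we consider only $v$ and $q$ of positive score. Let $N_v$ and $N_q$ be the sets of the first $k$ vertices in the sorted rows of $a'$ and $b'$. A vertex has at most $\Delta$ neighbors in a pruned graph, so it lies in at most $\Delta$ of these sets. Consequently,
\begin{equation}\label{eq:overlap}
\sum_{q'}|N_q\cap N_{q'}|\le k\Delta,\qquad \sum_{v'}|N_v\cap N_{v'}|\le k\Delta .
\end{equation}

Let $Z_{vq}$ be the indicator of the event $|\sigma(N_v)\cap N_q|\ge\ell$. Its expectation $P$ does not depend on $v,q$. We have $k^2/(4n\ell)\ge4^{-j-1}$, so Lemma~\ref{lem:hyper} gives
\[
P\ge2^{-(2j+3)\ell}\ge e^{-4j\ell}\ge n^{-1/10}.
\]
Put $Y_{vq}=M_{vq}Z_{vq}/P$, so that $\Exp Y_{vq}=M_{vq}$. By Lemma~\ref{lem:hyper} and (\ref{eq:overlap}),
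\[
\Exp\Bigl[Y_{vq}\sum_{q'}Y_{vq'}\Bigr]
\le M_{vq}\sum_{q'}M_{vq'}\Bigl(1+\frac{k|N_q\cap N_{q'}|}{nP^2}\Bigr)
\le M_{vq}\Bigl(1+\frac{\Delta^3}{nmP^2}\Bigr)\le2M_{vq}.
\]
The last step uses $nmP^2\ge n^{1.7}$. The same argument applied to $\sigma^{-1}$ handles the column sum. Thus $\Exp[Y_{vq}\Lambda_Y(v,q)]\le4M_{vq}$.

If $Z_{vq}=1$, then $\sum_u a_{uv}b_{\sigma(u)q}\ge\ell\,\bar a_v\bar b_q$. Using $1/s\ge(8-s)/16$ for $s>0$, we get
\begin{equation}\label{eq:est2}
\best(\sigma)\ge\val(\sigma,\widehat Y)\ge\ell\sum_{v,q}\bar a_v\bar b_q\,Y_{vq}\,\frac{8-\Lambda_Y(v,q)}{16}.
\end{equation}
Taking expectations proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W$ be the largest of $\STAR$, $\RAND$ and the numbers $\best(U_{T_j,T'_j})$. By Lemmas~\ref{lem:decouple} and~\ref{lem:star}, the output has expected value $\Omega(W)$. We bound $LP^*$ in terms of $W$.

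The function $\best$ is convex, so $\best(U_{V_G,V_H})\le\RAND$. By Lemma~\ref{lem:split}(a) for the original weights, pruning lowers the value of $(x,y)$ by at most $4(n/\Delta)W$.

Now take contributions and ranks with respect to $a',b'$. A term with positive contribution has all ranks at most $\Delta=2k_1$. By Lemma~\ref{lem:split}(b), the terms with some rank at most $k_J$ contribute at most $4k_JW$. For every other such term there is a $j$ for which the smallest rank lies in $(k_j,2k_j]$. We call $j$ the \emph{scale} of the term.

Fix $j$, with $k,\ell,\bar a,\bar b$ as above. All four ranks of a term of scale $j$ exceed $k$, so
\[
a'_{uv}\le\min(\bar a_u,\bar a_v),\qquad b'_{pq}\le\min(\bar b_p,\bar b_q).
\]
We cover the terms of scale $j$ by three classes.

\smallskip
\emph{I. Terms with $\{p,q\}\not\subset T'_j$.} Number $V_H$ so that $\bar b_1\ge\dots\ge\bar b_n$ and $T'_j=\{1,\dots,m\}$. In this class $b'_{pq}\le\min(\bar b_q,\bar b_m)$. The class is invariant under exchanging $(u,p)$ with $(v,q)$. So, at the cost of a factor $2$, we may count only the terms with $r_v(u)\le2k$ or $r_q(p)\le2k$. For fixed $v,q$, their variables $y_{upvq}$ sum to at most $4kx_{vq}$. The class therefore contributes at most
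\begin{equation}\label{eq:class1}
8k\sum_{v,q}x_{vq}\,\bar a_v\min(\bar b_q,\bar b_m).
\end{equation}
Let $I_q=\{1,\dots,m\}$ for $q\le m$, and $I_q=\{q-m+1,\dots,q\}$ for $q>m$. Define
\[
M_{vq'}=\frac1{2m}\sum_{q:\;q'\in I_q}x_{vq}.
\]
Each $I_q$ has $m$ elements and each $q'$ lies in at most $2m$ of these sets. Hence $M$ is a fractional matching with entries at most $1/m$. Every $q'\in I_q$ has $\bar b_{q'}\ge\min(\bar b_q,\bar b_m)$. So (\ref{eq:class1}) is at most $16k\sum_{v,q'}M_{vq'}\bar a_v\bar b_{q'}$, which is at most $64(k/\ell)W$ by Lemma~\ref{lem:choice}.

\smallskip
\emph{II. Terms with $\{u,v\}\not\subset T_j$.} Exchanging the roles of $G$ and $H$ gives the same bound.

\smallskip
\emph{III. Terms with $u,v\in T_j$ and $p,q\in T'_j$.} Restrict $a',b'$ to these sets and apply both parts of Lemma~\ref{lem:split} with threshold $\sqrt m$. The contribution is at most $8\sqrt m\,W$.

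\smallskip
We have $k_J\le\Delta/\ln n$ and $k_j/\ell_j\le80j2^{-j}\Delta/\ln n$. The series $\sum_j j2^{-j}$ converges, and $J\sqrt m=O(n^{0.45}\log\log n)$. Altogether,
\[
LP^*\le\Bigl(\frac{4n}{\Delta}+4k_J+\sum_{j=1}^J\Bigl(\frac{128k_j}{\ell_j}+8\sqrt m\Bigr)\Bigr)W
=O\Bigl(\sqrt{\frac n{\log n}}\Bigr)W.\qedhere
\]
\end{proof}

\subsection{De-randomized Algorithm}\label{sec:det}

\begin{theorem}\label{thm:det}
A bijection of value $\Omega\bigl(LP^*\sqrt{\log n/n}\bigr)$ can be found in deterministic polynomial time.
\end{theorem}
\begin{proof}
We use the method of conditional expectations. The right-hand side of (\ref{eq:est1}) is an explicit quadratic polynomial in the independent bits $X_{up}$. Fixing them one at a time gives an $X$ with $\best(\widehat X)\ge\STAR/16$.

The analysis uses the random bijection to dominate $U_{V_G,V_H}$, which we now add as a candidate. Apart from that, it is used only in $2J$ applications of Lemma~\ref{lem:choice}, to matrices $M$ computed from the LP solution. For each of them we build a separate $\sigma$, one vertex at a time, keeping the conditional expectation of the right-hand side of (\ref{eq:est2}) from decreasing.

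That expression is a linear combination of the variables $Z_{vq}$, $Z_{vq}Z_{vq'}$ and $Z_{vq}Z_{v'q}$. Given a part of $\sigma$, the undetermined part of $\sigma(N_v)$ is a uniformly random subset, of known size, of the unused vertices of $H$. The product $Z_{vq}Z_{vq'}$ depends only on how many of its elements fall in each of the four regions cut out by $N_q$ and $N_{q'}$. Its conditional expectation is thus a sum of $O(n^3)$ hypergeometric probabilities. The case $q'=q$ covers $Z_{vq}$, and for $Z_{vq}Z_{v'q}$ we use $\sigma^{-1}$.
\end{proof}

\subsection{Integrality Gap}

The lower bound sharpens that of~\cite{NS}. The LP cannot tell two regular graphs of the same degree apart, and we take the degree at the critical value $\sqrt{n\log n}$ of~\cite{DGH}.

\begin{theorem}\label{thm:gap}
The integrality gap of the LP relaxation is $\Theta(\sqrt{n/\log n})$. The lower bound holds for unweighted graphs.
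\end{theorem}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:main}. Let $g=\lceil\sqrt{n/\ln n}\,\rceil$, $d=\lfloor n/g\rfloor-1$ and $n_0=g(d+1)\ge n/2$. Note that $d/g\le\ln n$. Let $H$ consist of $g$ disjoint cliques of size $d+1$. To construct $G$, take $d+1$ groups of $g$ vertices and join every two groups by an independent random perfect matching. Both graphs are $d$-regular. Pad each with $n-n_0$ isolated vertices.

On the original vertices set $x_{up}=y_{upup}=1/n_0$. For $u\ne v$ and $p\ne q$, set $y_{upvq}=1/(n_0d)$ if both pairs are edges, and $y_{upvq}=1/(n_0(n_0-1-d))$ if neither is. The other $y$-variables on these vertices are zero. Extend $x$ by a fixed bijection between the added vertices, and put $y_{upvq}=x_{up}x_{vq}$ whenever an added vertex is involved. This solution is feasible and has value $n_0d$.

Any $i$ specified pairs belong to one random matching with probability either $0$ or $(g-i)!/g!\le(e/g)^i$. Hence $s$ specified pairs are all edges of $G$ with probability at most $(e/g)^s$. Let $s=\lceil11n\ln n\rceil$. A fixed bijection preserves at least $s$ edges with probability at most
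\[
\binom{n_0d/2}{s}\Bigl(\frac eg\Bigr)^s\le\Bigl(\frac{e^2nd}{2gs}\Bigr)^s\le e^{-s}<\frac1{n!}.
\]
So for some $G$ the optimum is below $2s$. The gap is at least $n_0d/(2s)=\Omega(\sqrt{n/\log n})$.
\end{proof}

\section{Subexponential-Time Algorithm}

We now go below the integrality gap by a polynomial factor.

\begin{theorem}\label{thm:subexp}
For every $\varepsilon>0$ there are a $\delta>0$ and a deterministic $n^{1/2-\delta}$-approximation algorithm for \MAXQAP whose running time is $2^{O(n^\varepsilon)}$ times a polynomial in the input length.
\end{theorem}

The main work concerns unweighted bipartite graphs, with sides numbered $1$ and $2$. We write $V_i(F)$ for side $i$ of a graph $F$, and $e(F)$ for its number of edges. A \emph{common subgraph} $F$ of $G$ and $H$ comes with side-preserving embeddings into both, and we identify it with its two images. It is always nonempty, has no isolated vertices, and has at most $n$ vertices on each side. A \emph{partial map} is a side-preserving injection from a nonempty subset of $V(G)$ to $V(H)$. Its \emph{density} is the number of edges of $G$ that it maps to edges of $H$, divided by the size of its domain.

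\begin{lemma}\label{lem:core}
For every $\varepsilon>0$ there are an $\eta\in(0,1/4]$ and a deterministic $2^{O(n^\varepsilon)}$-time algorithm with the following property. Let $d\ge n^{1/4}$. Suppose that $G$ and $H$ have at most $n$ vertices on each side, maximum degree at most $n^\eta d$, and a common subgraph of minimum degree at least $d$. Then the algorithm finds a partial map of density at least $n^\eta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:subexp} from Lemma~\ref{lem:core}]
As before, there are no loops. Since $\OPT\ge(\max a)(\max b)$, we lose at most half of the optimum by deleting, in each graph, the edges lighter than $1/(4n^2)$ times the heaviest one. Group the other edges by powers of two and try every pair of groups. At the cost of a factor $O(\log^2n)$, we may thus assume that the graphs are unweighted.

Let $\varphi$ be an optimal bijection. Put $\Delta=\lceil n^{1/2+\eta/2}\rceil$ and $d=\Delta/n^\eta$, and prune both graphs at $\Delta$. By Lemma~\ref{lem:split}(a), applied to the integral LP solution of $\varphi$, the value of $\varphi$ drops by at most $4(n/\Delta)\best(U_{V_G,V_H})$. View the two pruned adjacency matrices as bipartite graphs, with the rows on one side and the columns on the other. Then $\varphi$ defines a common subgraph $F$, and $e(F)$ is the remaining value of $\varphi$.

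Run the algorithm of Lemma~\ref{lem:core} repeatedly. Whenever it finds a partial map of density at least $n^\eta$, keep this map and delete its domain and image. Stop when it fails. The union of the kept maps is a pair of matchings $X,Y$, one for each side. If they map $k$ vertices in total, then $\val(X,Y)\ge n^\eta k$. So the deletions destroy at most $2k\Delta\le2d\best(X)$ edges of $F$.

The surviving part $F_0$ of $F$ has no subgraph of minimum degree at least $d$. By repeatedly removing a vertex of smallest degree, we can orient $F_0$ with all out-degrees below $d$. One side contains the tails of at least half of the edges. Choose one outgoing edge for each tail on that side. Since the weights are symmetric, this gives at least $e(F_0)/(2d)$ pairs $(u,v)$ with distinct $v$ and $a_{uv}b_{\varphi(u)\varphi(v)}=1$. They form a solution of the Star LP with $\xi=\xi'=\varphi$. Hence
\[
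\OPT\le4(n/\Delta)\best(U_{V_G,V_H})+2d\best(X)+2d\cdot\STAR .
\]
By Lemma~\ref{lem:decouple} and Section~\ref{sec:det}, we can achieve a constant fraction of each of $\best(U_{V_G,V_H})$, $\best(X)$ and $\STAR$. The overall ratio is $O(n^{1/2-\eta/2}\log^2n)$, so we may take $\delta=\eta/3$.
\end{proof}

Informally, the proof of Lemma~\ref{lem:core} goes as follows. We guess a vertex of the unknown common subgraph $F$ and grow layers from it. For a while each new vertex has few neighbors in the previous layer. If this stops while the layers are still small, we have located a much smaller instance of the same kind, and we recurse. Otherwise we have found many edges of $F$ with the following property: once the image of the outer endpoint is known, there are few choices for the image of the edge. Many guesses together give a subgraph of polynomial degree made of such edges. We then repeat the process for the other endpoint. After that, the graph of all candidate pairs has degrees close to those of $F$, and growing layers in it reveals a dense partial map.

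\subsection{Growing Layers}

All exponents below are positive constants, and $n$ is large in terms of them. Put $h=\lfloor\log_2n\rfloor+1$. Our constructions depend on $F$, which the algorithm does not know. We say that an object is \emph{computable from $L$ bits} if a polynomial-time procedure produces it from the known graphs and a suitable advice string of length $L$. The algorithm will try all advice strings.

\begin{definition}
Let $F$ be a common subgraph of $G$ and $H$. The triple $(F,G,H)$ has \emph{type} $(\beta,\eta)$ if there are $d_1,d_2\ge n^\beta$ such that, on each side $i$, all degrees in $F$ are at least $d_i$ and all degrees in $G$ and $H$ are at most $n^\eta d_i$.
\end{definition}

A type remains valid if we decrease $\beta$ or increase $\eta$. The next lemma turns edge counts into degree bounds. It is a routine regularization argument, given in the appendix.

\begin{lemma}\label{lem:reg}
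Let $F$ be a common subgraph of $G$ and $H$. Suppose that $e(G),e(H)\le Ke(F)$ and $e(F)\ge d|V_i(F)|$ for $i=1,2$. Then there are subgraphs $G',H'$, a common subgraph $F'\subset F$ of them, and numbers $d_1,d_2\ge d/(64h^2)$ with the following property. On side $i$, the degrees in $F'$ are at least $d_i$, and those in $G',H'$ are at most $128h^2Kd_i$. The graphs $G',H'$ are computable from $O(\log n)$ bits.
\end{lemma}

In the following lemma, $G$ and $H$ may have any size polynomial in $n$.

\begin{lemma}[Layers]\label{lem:layers}
Let $(F,G,H)$ have type $(\beta,\eta)$ with degrees $d_1,d_2$. Let $0<\gamma\le\beta/2$ and $\mu=n^{8\eta/\beta}$. There exist
\begin{itemize}
\item an integer $1\le j\le3/\beta$ and nonempty sets $S_0,\dots,S_{j+1}\subset V(F)$ on alternating sides, with $S_0$ on side $1$;
\item supersets $S^G_l\subset V(G)$ and $S^H_l\subset V(H)$ of each $S_l$, on the same side, of size at most $\mu|S_l|$, and computable from $O(\log n)$ bits;
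\item positive integers $g_0,\dots,g_{j-1}\le n^\gamma$ and $g_j>n^\gamma$,
\end{itemize}
such that for $0\le l\le j$ the graphs $F_l=F[S_l,S_{l+1}]$, $G_l=G[S^G_l,S^G_{l+1}]$ and $H_l=H[S^H_l,S^H_{l+1}]$ satisfy:
\begin{enumerate}
\item[(a)] the vertices of $S_{l+1}$ have degree in $[g_l,2g_l)$ in $F_l$, and those of $S^H_{l+1}$ have degree at most $\mu g_l$ in $H_l$;
\item[(b)] $e(F_l)\ge d_i|S_l|/(4h)$, where $i$ is the side of $S_l$;
\item[(c)] $e(G_l),e(H_l)\le\mu\, e(F_l)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K=n^\eta$ and $\mu_l=(8hK)^l$. Let $S_0=S_0^G=S_0^H$ consist of one vertex of $V_1(F)$. Suppose that $S_l$ lies on side $i$ and has supersets of size at most $\mu_l|S_l|$.

At least $d_i|S_l|$ edges of $F$ leave $S_l$. Hence there is a power of two $g_l$ such that the set $T$ of vertices whose number of $F$-neighbors in $S_l$ lies in $[g_l,2g_l)$ satisfies
\[
2g_l|T|\ge d_i|S_l|/h .
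\]
The number of edges of $G$ leaving $S^G_l$ is at most
\begin{equation}\label{eq:leaving}
\mu_lKd_i|S_l|\le2h\mu_lKg_l|T|=\mu_{l+1}g_l|T|/4 .
\end{equation}
Let $S^G_{l+1}$ consist of the vertices whose number of $G$-neighbors in $S^G_l$ lies in $[g_l,\mu_{l+1}g_l]$. Every vertex of $T$ meets the lower bound. By (\ref{eq:leaving}), at most $|T|/4$ vertices exceed the upper bound. Define $S^H_{l+1}$ in the same way, and let $S_{l+1}=T\cap S^G_{l+1}\cap S^H_{l+1}$. Then $|S_{l+1}|\ge|T|/2$, so
\begin{equation}\label{eq:grow}
e(F_l)\ge g_l|S_{l+1}|\ge d_i|S_l|/(4h).
\end{equation}
By (\ref{eq:leaving}) we also have $|S^G_{l+1}|\le\mu_{l+1}|S_{l+1}|$ and $e(G_l)\le\mu_{l+1}e(F_l)$, and likewise for $H$.

Clearly $g_0=1$. Whenever $g_l\le n^\gamma$, inequality (\ref{eq:grow}) gives $|S_{l+1}|\ge n^{\beta/3}|S_l|$. Layers have at most $n$ vertices, so the first $j$ with $g_j>n^\gamma$ satisfies $1\le j\le3/\beta$. Finally, $\mu_{j+1}\le K^{2(j+1)}\le\mu$, since $\beta\le 1$. The advice consists of the two images of the starting vertex and two integer thresholds per layer.
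\end{proof}

\subsection{Finding a Dense Partial Map}

Fix $\theta=\min(\varepsilon,1)/8$ and $t=n^\theta$. We record which edges of $H$ are still candidate images of each edge of $G$.

\begin{definition}
A \emph{system} of type $(\beta,\eta)$ is a triple $(F,G,H)$ of that type, with a relation $\Gamma\subset E(G)\times E(H)$ that contains $(f,f)$ for every $f\in E(F)$. Its \emph{size} is $|V_1(F)|\cdot|V_2(F)|$. Side $i$ is \emph{resolved} if, for every $f\in E(G)$ and $p\in V_i(H)$, at most $n^\eta$ edges at $p$ are related to $f$.

Every system is at \emph{stage $0$}. It is at \emph{stage $1$} if side $1$ is resolved and the degrees of $F$ on side $1$ are at most $t^3$. It is at \emph{stage $2$} if both sides are resolved.
\end{definition}

A \emph{subsystem} is obtained by passing to subgraphs and a subrelation, and possibly exchanging the names of the two sides. To compute a subsystem means to compute its $G$, $H$ and $\Gamma$ from those of the given system.

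\begin{lemma}[Refinement]\label{lem:refine}
Let $\beta\le\theta$, $\gamma\le\beta/4$ and $\eta'=100\eta/\beta\le\gamma$. Every system of type $(\beta,\eta)$ at stage $\tau\in\{0,1\}$ has a subsystem, computable from $t^7$ bits, that satisfies one of the following.
\begin{enumerate}
\item[(i)] It has type $(\gamma/2,\eta')$, is at stage $\tau$, and its size is smaller by a factor of at least $t$.
\item[(ii)] It has type $(\beta/2,2\gamma)$ and is at stage $\tau+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $B=n^\gamma$, $\mu=n^{32\eta/\beta}$ and $\kappa=n^\beta/4$. Then $\mu^3\le n^{\eta'}\le B$ and $B^2\le t$.

We collect triples $(F^r,G^r,H^r)$, which we call \emph{pieces}. Each $F^r$ is a common subgraph of $G^r\subset G$ and $H^r\subset H$, and the graphs $F^r\subset F$ are edge-disjoint. Each piece has a \emph{leaf side} $i$, which equals $2$ if $\tau=1$, such that:
\begin{enumerate}
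\item[(P1)] $e(G^r),e(H^r)\le\mu\,e(F^r)$;
\item[(P2)] the degrees of $H^r$ on side $i$ are at most $\mu B$;
\item[(P3)] $e(F^r)\ge n^\beta|V_{3-i}(F^r)|/(16h)$;
\item[(P4)] $e(F^r)\ge|V_i(F)|/t$ if $\tau=0$, and $e(F^r)\ge|V_i(F)|/t^5$ if $\tau=1$.
\end{enumerate}
We stop as soon as, for some $i$, the pieces with leaf side $i$ contain at least $\kappa|V_i(F)|$ edges of $F$.

\smallskip
\emph{Finding the next piece.} Suppose that we have not stopped. The pieces then contain fewer than $\kappa(|V_1(F)|+|V_2(F)|)\le e(F)/2$ edges. Remove these edges from $F$. Then repeatedly remove any vertex whose current degree is below $d_i/4$, where $i$ is its side. This removes at most $e(F)/2$ more edges, so a nonempty graph $F'$ remains. The triple $(F',G,H)$ has type $(\beta/2,2\eta)$ with degrees $d_i/4$. Apply Lemma~\ref{lem:layers} to it; the parameter $\mu$ there equals ours. Let $i$ be the side of $S_j$.

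Suppose first that $|S_j|\le|V_i(F)|/t$. By (a) and (b), we have $e(F_j)\ge B\max(|S_j|,|S_{j+1}|)$. By (c), we may apply Lemma~\ref{lem:reg} to $(F_j,G_j,H_j)$ with $d=B$ and $K=\mu$. With the restriction of $\Gamma$, this gives a subsystem of type $(\gamma/2,\eta')$ whose size is smaller by a factor of at least $t$. The conditions of stage $\tau$ are inherited. So (i) holds and we are done.

Now suppose that $|S_j|>|V_i(F)|/t$. For every $l<j$, the triple $(F_l,G_l,H_l)$ satisfies (P1)--(P3), with the side of $S_{l+1}$ as its leaf side. Moreover, $e(F_l)\ge|S_{l+1}|$. If $\tau=0$ or $i=2$, we take $l=j-1$ as the next piece.

In the remaining case $\tau=1$ and $i=1$, so $j$ is even and at least $2$. Every vertex of $S_j$ has a neighbor in $S_{j-1}$. The degree bound of stage $1$ gives $t^3|V_1(F)|\ge e(F)\ge d_2|V_2(F)|$. Therefore
\[
|S_{j-1}|\ge\frac{|S_j|}{n^\eta d_2}\ge\frac{|V_1(F)|}{t^2d_2}\ge\frac{|V_2(F)|}{t^5},
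\]
and we take $l=j-2$. This piece has leaf side $2$.

\smallskip
\emph{Combining the pieces.} Suppose that the process stops because of side $i$. Keep only the pieces with leaf side $i$. By (P4) and $\kappa\le t/4$, there are at most $t^2$ of them if $\tau=0$, and at most $t^6$ if $\tau=1$. Let $F^*,G^*,H^*$ be their unions, and let $e^*=\sum_r e(F^r)$.

Delete from $G^*$ and $F^*$ every edge that lies in more than $2\mu$ of the graphs $G^r$. By (P1), there are at most $e^*/2$ such edges. After the deletion,
\[
e(G^*),e(H^*)\le2\mu\,e(F^*),\qquad e(F^*)\ge\frac{n^\beta}{32h}\max\bigl(|V_1(F^*)|,|V_2(F^*)|\bigr).
\]
The second bound follows from the stopping rule for side $i$, and from (P3) for the other side. Lemma~\ref{lem:reg} now gives a triple of type $(\beta/2,2\gamma)$.

On this triple keep the pairs of $\Gamma$ that belong to $E(G^r)\times E(H^r)$ for some $r$. They include $(f,f)$ for all remaining edges $f$ of $F^*$. By (P2), a remaining edge of $G^*$ is related to at most $2\mu\cdot\mu B\le n^{2\gamma}$ edges at any vertex on side $i$. So side $i$ is resolved.

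If $\tau=1$, then $i=2$ and side $1$ is still resolved, so we are at stage $2$. If $\tau=0$, the degrees of $F^*$ on side $i$ are at most $t^2\mu B\le t^3$. Calling this side $1$, we are at stage $1$. In both cases (ii) holds. Each piece needs $O(\log n)$ bits of advice, so $t^7$ bits suffice.
\end{proof}

\begin{lemma}[Rounding]\label{lem:round}
For a system at stage $2$ of type $(\beta,\eta)$ with $\eta\le\beta^2/300$, a partial map of density at least $n^{\beta/4}$ is computable from $O(\log n)$ bits.
\end{lemma}
\begin{proof}
Define a bipartite graph $\Pi$ whose side $i$ is $V_i(G)\times V_i(H)$. Join $(u,p)$ to $(v,q)$ if $(uv,pq)\in\Gamma$. Both sides are resolved, so the degrees of $\Pi$ on side $i$ are at most $n^{2\eta}d_i$. The map $w\mapsto(w,w)$ embeds $F$ in $\Pi$. Thus $(F,\Pi,\Pi)$ has type $(\beta,2\eta)$.

Apply Lemma~\ref{lem:layers} with $\gamma=\beta/2$. Put $B=n^{\beta/2}$ and $\mu=n^{16\eta/\beta}$. Let $S=S_j$, $T=S_{j+1}$ and $e_0=e(F_j)$. By (a) and (b), we have $e_0\ge B\max(|S|,|T|)$. The computed supersets of $S$ and $T$ are sets of pairs of vertices. Let $X$ and $Y$ be their $0/1$ indicator matrices.

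Distinct vertices of $F$ occupy distinct rows and distinct columns. Hence
\[
\sum_{w\in S}\Lambda_X(w,w)\le2\mu|S|,\qquad\sum_{w'\in T}\Lambda_Y(w',w')\le2\mu|T| .
\]
In $F_j$, a vertex of $S$ has degree at most $n^\eta d_i\le4hn^\eta e_0/|S|\le\mu e_0/|S|$, where $i$ is the side of $S$. A vertex of $T$ has degree at most $2g_j\le2e_0/|T|$. So, for a uniformly random edge $ww'$ of $F_j$,
\[
\Exp\Lambda_X(w,w)\le2\mu^2,\qquad\Exp\Lambda_Y(w',w')\le4\mu .
\]
Take $\val$ with respect to the bipartite adjacency matrices of $G$ and $H$. The function $(s,s')\mapsto1/(ss')$ is convex for $s,s'>0$, so Jensen's inequality gives
\[
\val(\widehat X,\widehat Y)\ge\sum_{ww'\in E(F_j)}\frac1{\Lambda_X(w,w)\Lambda_Y(w',w')}\ge\frac{e_0}{8\mu^3}.
\]
Since $\val$ is bilinear, two maximum weight matching computations replace $\widehat X$ and $\widehat Y$ by integral matchings inside their supports, without lowering the value. The resulting partial map has a domain of size at most $\mu(|S|+|T|)\le2\mu e_0/B$. Its density is at least
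\[
B/(16\mu^4)=n^{\beta/2-64\eta/\beta}/16\ge n^{\beta/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
We claim that for every stage $\tau$, integer $c\ge0$ and $\beta\in(0,\theta]$ there is an $\eta=\eta(\tau,c,\beta)\in(0,1/4]$ with the following property. For every system at stage $\tau$ of type $(\beta,\eta)$ and size less than $t^c$, a partial map of density at least $n^\eta$ is computable from $O(t^7)$ bits.

For $\tau=2$ this is Lemma~\ref{lem:round}, with $\eta=\beta^2/300$. For $c=0$ there are no such systems. In the other cases we use induction on $c+(2-\tau)$ and choose, in this order,
\[
\eta_1=\eta(\tau+1,c,\beta/2),\quad
\gamma=\min\Bigl(\frac{\eta_1}2,\frac\beta4\Bigr),\quad
\eta_2=\eta(\tau,c-1,\gamma/2),\quad
\eta=\frac{\beta}{100}\min(\gamma,\eta_2).
\]
Apply Lemma~\ref{lem:refine}. In case (i), the subsystem is at stage $\tau$, has type $(\gamma/2,\eta_2)$, and has size less than $t^{c-1}$. In case (ii), it is at stage $\tau+1$, has type $(\beta/2,\eta_1)$, and has size less than $t^c$. The induction hypothesis gives a partial map of density at least $n^{\min(\eta_1,\eta_2)}\ge n^\eta$. Its density in the original graphs is no smaller. This proves the claim.

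Now fix $c>2/\theta$ and let $\eta=\eta(0,c,\theta)$. With $\Gamma=E(G)\times E(H)$, the graphs in the statement form a system of type $(\theta,\eta)$ and size at most $n^2<t^c$. Trying all advice strings takes time $2^{O(t^7)}\le2^{O(n^\varepsilon)}$. We output the densest partial map found.
\end{proof}

\subsection{Consequences for Hardness}

\begin{corollary}\label{cor:nohard}
Let $r(n)\ge n^{1/2-o(1)}$. If approximating \MAXQAP within $r(n)$ is $\NP$-hard under polynomial-time reductions, then $\NP\subset\bigcap_{\varepsilon>0}\mathrm{DTIME}(2^{n^\varepsilon})$.
\end{corollary}
\begin{proof}
On inputs of length $N$, a reduction produces instances with at most $N^C$ vertices, for some constant $C$. For every fixed $\varepsilon$, the ratio in Theorem~\ref{thm:subexp} is at most $r(n)$ for all large $n$. The original problem can therefore be solved in time $2^{O(N^{C\varepsilon})}$ for every $\varepsilon>0$.
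\end{proof}

The corollary does not exclude $\NP$-hardness of the factor $n^{1/2-\delta}$ for each fixed $\delta$. It shows that the degree of the polynomial blow-up in such reductions must be unbounded as $\delta\to0$, unless $\NP$ is in subexponential time. The $\delta$ produced by our induction is very small, and we have not tried to optimize it.

\begin{remark}\label{rem:detect}
There is average-case evidence that the running time in Theorem~\ref{thm:subexp} cannot be made polynomial. Let $q=\sqrt{\ln n/n}$. For two independent $G(n,q)$ graphs, a Chernoff bound and a union bound over bijections give $\OPT\le8n\ln n$ with high probability. Suppose instead that corresponding edges have correlation $\rho\ge q$ under a hidden bijection. Then $\OPT\ge\rho qn^2/2$ with high probability. So an $r$-approximation algorithm distinguishes the two distributions when $\rho=20rq\le1$. For $r=n^{1/2-\delta}$ this is $\rho=n^{-\delta+o(1)}$. Ding, Du and Li~\cite{DDL} proved that polynomials of degree $O(1/\rho)$ cannot strongly separate these distributions. This is a lower bound for a restricted class of tests, and not a proof of hardness.
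\end{remark}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:decouple}]
The function $\val$ is bilinear with nonnegative coefficients. One maximum weight matching computation gives a bijection $\psi$ with $\val(X,\psi)=\best(X)$. A second gives a bijection $\sigma$ with $\val(\sigma,\psi)\ge\best(X)$.

Color the vertices of both graphs red or blue, uniformly and independently. Map $u$ to $\sigma(u)$ if both are red, and map $v$ to $\psi(v)$ if both are blue. This map is injective; extend it to a bijection. A nonzero summand $a_{uv}b_{\sigma(u)\psi(v)}$ has $u\ne v$ and $\sigma(u)\ne\psi(v)$, since there are no loops. So it appears in (\ref{eq:objective}) with probability at least $1/16$. The total weight of the summands whose four vertices get the right colors is a polynomial of degree $4$ in the colors. We fix the colors by conditional expectations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hyper}]
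Draw the elements of $S$ one at a time. While fewer than $\ell$ of them lie in $N$, the next one lies in $N$ with probability at least $(k-\ell)/n\ge k/(2n)$. So $P$ is at least the probability of $\ell$ or more successes in $k$ independent trials with success probability $k/(2n)$. Form $\ell$ disjoint groups of $\lfloor k/\ell\rfloor\ge k/(2\ell)$ trials. Each group contains a success with probability at least
\[
1-e^{-k^2/(4n\ell)}\ge\tfrac12\min\{1,k^2/(4n\ell)\}.
\]
This proves the first bound.

The set $S$ meets $N\cap N'$ with probability at most $k|N\cap N'|/n$. If it does not, then the event in the second bound implies both $|S\cap N|\ge\ell$ and $|S\cap(N'\setminus N)|\ge\ell$. Given $|S\cap N|=i$, the set $S\setminus N$ is a uniformly random $(k-i)$-subset of the complement of $N$. So the conditional probability of the latter event is nonincreasing in $i$. The two events are therefore negatively correlated. Each has probability at most $P$.
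\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Let $e_0=e(F)$. Call a vertex $w$ of $F$ \emph{bad} if $\deg_F w<d/8$, or $\deg_G w>16K\deg_F w$, or $\deg_H w>16K\deg_F w$. Vertices of these three kinds meet at most $e_0/4$, $e_0/8$ and $e_0/8$ edges of $F$, respectively. So at least $e_0/2$ edges have no bad endpoint.

There are powers of two $D_1,D_2\ge d/16$ such that, for at least $e_0/(2h^2)$ of these edges, the endpoint on each side $i$ has $F$-degree in $[D_i,2D_i)$. The graph formed by those edges has at most $e_0/D_i$ vertices on side $i$. Put $d_i=D_i/(4h^2)$, and repeatedly delete any vertex on a side $i$ whose current degree is below $d_i$. Fewer than $e_0/(2h^2)$ edges are deleted, so a nonempty graph $F'$ remains.

Obtain $G'$ and $H'$ by deleting the vertices on side $i$ whose degree exceeds $32KD_i=128h^2Kd_i$. No vertex of $F'$ is deleted, since none is bad. The advice consists of the two thresholds, rounded down.
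\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} W. P. Adams and T. A. Johnson, Improved linear programming-based lower bounds for the quadratic assignment problem, DIMACS Series in Discrete Mathematics and Theoretical Computer Science 16, 1994.

\bibitem{ABS} S. Arora, B. Barak and D. Steurer, Subexponential algorithms for Unique Games and related problems, Proceedings of FOCS 2010.

\bibitem{BCCFV} A. Bhaskara, M. Charikar, E. Chlamtac, U. Feige and A. Vijayaraghavan, Detecting high log-densities: an $O(n^{1/4})$ approximation for Densest $k$-Subgraph, Proceedings of STOC 2010.

\bibitem{DDL} J. Ding, H. Du and Z. Li, Low-degree hardness of detection for correlated Erd\H{o}s--R\'enyi graphs, arXiv:2311.15931.

\bibitem{DGH} H. Du, S. Gong and R. Huang, The algorithmic phase transition of random graph alignment problem, arXiv:2307.06590.

\bibitem{MMS} K. Makarychev, R. Manokaran and M. Sviridenko, Maximum quadratic assignment problem: reduction from maximum label cover and LP-based approximation algorithm, arXiv:1403.7721. Conference version in Proceedings of ICALP 2010.

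\bibitem{Man} P. Manurangsi, Almost-polynomial ratio ETH-hardness of approximating Densest $k$-Subgraph, Proceedings of STOC 2017.

\bibitem{SH} MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li and J. Lynch, ETH is dead, long live SH, arXiv:2611.02650.

\bibitem{MX} E. Mossel and J. Xu, Seeded graph matching via large neighborhood statistics, Proceedings of SODA 2019.

\bibitem{NS} V. Nagarajan and M. Sviridenko, On the maximum quadratic assignment problem, Mathematics of Operations Research 34(4), 2009, pp.~859--868.

\end{thebibliography}
\end{document}
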